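\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Operator-valued potentials and a.c.\ spectrum]{Operator-valued potentials and a.c.\ spectrum:\\ the exact condition on the decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded functions $v$ such that every half-line Schr\"odinger operator with operator-valued potential $\|V\|\le v$ has a.c.\ spectrum filling $\R^+$. For nonincreasing $v$, the condition is $\int_0^\infty rv^3dr<\infty$. In particular, the exponent $\frac23$ in Denisov's theorem is sharp, and the Deift--Killip theorem fails for the operator norm.
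\end{abstract}
\maketitle

\section{Introduction and the main result}

This note determines how slowly an operator-valued potential may decay if the absolutely continuous spectrum is to survive. For scalar potentials on the half-line, the borderline is $L^2$. Deift and Killip \cite{dk} proved that $V\in L^2(\R^+)$ implies $\sigma_{\rm ac}(-\partial^2_{rr}+V)=[0,\infty)$, and this is false in $L^p$ for every $p>2$, see \cite{kls}. For potentials whose values are self-adjoint operators in $\ell^2$, Denisov \cite{den} obtained the following result:

\smallskip
{\it If $\|V(r)\|\le\lambda(1+r)^{-\gamma}$ with $\gamma>\frac23$, then $\R^+\subseteq\sigma_{\rm ac}(-\partial^2_{rr}+V)$.}
\smallskip

The scalar case suggests that $\frac23$ could be lowered to $\frac12$. We show that it cannot, and we find the necessary and sufficient condition on an arbitrary bounded majorant of $\|V\|$.

Let $\mathcal H=L^2(\R^+;\ell^2)$ and let $V(r)=V^*(r)$ be weakly measurable with $\|V\|\in L^\infty(\R^+)$. We consider
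\[
H=H^{(0)}+V,\qquad H^{(0)}=-\partial^2_{rr},
\]
with the Dirichlet condition at zero. The spectral measure of $F\in\mathcal H$ is denoted by $\sigma_F$. For a bounded measurable function $v\ge0$, put
\begin{equation}\label{E}
\Phi(r):=1+\int_0^rv(t)\,dt,\qquad \cE(v):=\int_0^\infty v(r)\int_r^{r+\Phi(r)}v(t)\,dt\,dr .
\end{equation}

\begin{theorem}\label{main} Let $v\ge0$ be bounded and measurable.

{\rm(A)} Suppose $\cE(v)<\infty$ and $\|V\|\le v$. Then the a.c.\ spectrum of $H$ has infinite multiplicity at almost every point of $\R^+$. Moreover,
\begin{equation}\label{szego}
\int_I\log\sigma_F'(E)\,dE>-\infty
\end{equation}
for every compactly supported $F\ne0$ and every closed interval $I\subset\R^+$.

{\rm(B)} Suppose $\cE(v)=\infty$. Then there is a potential with $0\le V(r)\le v(r)$ such that $\sigma(H)=[0,\infty)$ and $\sigma_{\rm ac}(H)=\emptyset$. On each bounded interval, $V$ is a real symmetric matrix of finite size bordered by zeros.
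\end{theorem}

\begin{corollary}\label{cor}
{\rm(i)} The conclusions of {\rm(A)} hold if $\|V\|\in L^\infty(\R^+)$ and $\int_0^\infty r\|V(r)\|^3dr<\infty$.

{\rm(ii)} If $v$ is bounded and nonincreasing and $\int_0^\infty rv^3(r)dr=\infty$, then $\sigma_{\rm ac}(H)=\emptyset$ for some $V$ with $\|V\|\le v$.

{\rm(iii)} There is $V$ such that $\|V\|\in L^p(\R^+)$ for all $1<p\le\infty$ and $\sigma_{\rm ac}(H)=\emptyset$.
\end{corollary}

For example, for any $\lambda>0$, the bound $\|V(r)\|\le\lambda(2+r)^{-2/3}\log^{-\alpha}(2+r)$ guarantees the presence of a.c.\ spectrum if and only if $\alpha>\frac13$. In particular, Denisov's theorem is false for $\gamma=\frac23$, however small $\lambda$ is.

\smallskip
We study $\sigma_F$ through the outgoing amplitude of the truncated problem. Let $H_r:=H^{(0)}+V\chi_{[0,r]}$ and $Q:=\{k=x+iy:\ x\ne0,\ y\ge0\}$. If $\supp F\subset[0,\rho]$, $r\ge\rho>0$, and $k$ is in the interior of $Q$, define
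\[
\psi(r,k):=e^{-ikr}\bigl((H_r-k^2)^{-1}F\bigr)(r),\qquad m(r,k):=\langle(H_r-k^2)^{-1}F,F\rangle_{\mathcal H}.
\]
The next lemma is proved in Appendix 2.

\begin{lemma}\label{basic}
{\rm(a)} The functions $\psi(r,\cdot)$ and $m(r,\cdot)$ extend holomorphically to a neighborhood of $Q$. The spectral measure $\sigma_{r,F}$ of $F$ for $H_r$ is a.c.\ on $\R^+$, and
\begin{equation}\label{fact}
\pi\sigma'_{r,F}(k^2)=\Im m(r,k)=k\|\psi(r,k)\|^2,\qquad k>0.
\end{equation}

{\rm(b)} For $k\in Q$ and a.e.\ $r>\rho$,
\begin{equation}\label{ode}
\partial_r\psi=-\Bigl(\frac i{2k}+\Gamma(r,k)\Bigr)V(r)\psi,\qquad 
\partial_rm=-e^{2ikr}\langle V(r)\psi(r,k),\psi(r,-\bar k)\rangle .
\end{equation}
The operator $\Gamma$ is holomorphic in $k$ near $Q$, does not depend on $F$, and satisfies
\begin{equation}\label{gam}
\|\Gamma(r,k)\|\le\frac2{|x|},\qquad 
\|\Gamma(r,k)\|\le\frac{e^{-2yr}}{2|x|}+\frac1{x^2}\int_0^re^{-2y(r-t)}\|V(t)\|\,dt .
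\end{equation}

{\rm(c)} If $F\ne0$, then $\psi(r,\cdot)$ is not identically zero on $\R^+$. For fixed $r$ and $k$, the linear map $F\mapsto\psi(r,k)$ from $L^2([0,\rho];\ell^2)$ to $\ell^2$ has dense range.
\end{lemma}

It is convenient to pass to the variable $k$ and use the measure $d\nu(k):=\frac\pi{2k^2}d\sigma_F(k^2)$ on $\R^+$. For $H_r$, it equals $\|\psi(r,k)\|^2dk$. For every potential, $\nu(I)\le C_I\|F\|^2$. We will repeatedly use the following consequence of the resolvent identity.

\smallskip
$(*)$ {\it If $V_n$ are uniformly bounded and $V_n=V$ on $[0,T_n]$, where $T_n\to\infty$, then the resolvents converge strongly. Hence, $\nu_n\to\nu$ vaguely on $\R^+$.}
\smallskip

\noindent{\bf Remark.} Here is the idea behind \eqref{E}. If $\Gamma$ is dropped, the first equation in \eqref{ode} generates a propagator that is unitary for real $k$ and stays bounded up to the height $\Im k\sim1/\Phi(r)$. At that height, the total contribution of $\Gamma$ is controlled by $\cE(v)$. In part (A), a convexity argument lets us lower the height as $r$ grows without further loss. In part (B), we use the same propagator as a prism: it sends values of $k$ that differ by much more than $1/\Phi$ into almost orthogonal directions. Each direction can then be given its own resonant reflector, and using all of them at once does not increase the operator norm.

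\smallskip
\noindent{\bf Some previous results.} In \cite[Theorem 2.1]{pencil}, Denisov proved that $\|V\|\in L^2\cap L^\infty$ implies $\R^+\subseteq\sigma_{\rm ac}(H^{(0)}+tV)$ for almost every $t$. In a remark after the proof, he conjectured that this holds for all $t$. Corollary~\ref{cor} disproves that conjecture. Sum rules for block Jacobi matrices with infinite-dimensional blocks were obtained by Missaoui \cite{mis}. They involve the Hilbert--Schmidt norm, which the operator norm does not control.

Several of our tools are borrowed. Formula \eqref{fact} and the use of subharmonicity in strips that shrink as the truncation grows come from \cite{den}. Conjugation by the ordered exponential of $V$ is used in \cite{pencil}, flat triangles in \cite{killip,pencil,den}, and semicontinuity of the entropy in \cite{ks}. Producing singular spectrum by distant perturbations, each of which modulates the spectral density, goes back to Pearson \cite{pearson}.

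\smallskip
\noindent{\bf Motivation.} In spherical coordinates, $-\Delta+V(x)$ becomes a half-line operator with an unbounded operator-valued potential, and $H$ serves as a model for it. Becker and Yang \cite{by} recently disproved Simon's multidimensional $L^2$ conjecture by combining angular lenses with reflecting barriers. Our example also has a preparatory part and a reflecting part, but it sorts waves by energy. Their theorem controls an average of $V^2$ over spheres, whereas $\|V(r)\|$ corresponds to the supremum over a sphere. We make no claim about $-\Delta+V$ with $|V(x)|\le C(1+|x|)^{-\gamma}$, $\gamma<1$.

\smallskip
\noindent{\bf Structure of the paper.} Section 2 contains the estimates common to both parts of the theorem and the proof of the corollary. Parts (A) and (B) are proved in Sections 3 and 4. Appendix 1 has two lemmas from function theory, and Appendix 2 has the proof of Lemma \ref{basic}.

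\bigskip
\noindent{\bf Notation}
\smallskip

$\bullet$ $\R^+=(0,\infty)$ and $k=x+iy$. The letters $I,J$ denote compact intervals in $\R^+$.

$\bullet$ $\langle f,g\rangle=\sum f_n\overline{g_n}$ and $(f,g)=\sum f_ng_n$. We identify $\C^d$ with the first $d$ coordinates of $\ell^2$.

$\bullet$ Positive constants $C,c$ depend at most on $I$. Constants $A$ may depend on more data, as indicated in each section. All of them may change from line to line.

$\bullet$ Differential equations for operator-valued functions are understood in the strong sense.

\section{Two estimates obtained from the equation}

We need a slightly more general form of \eqref{E}. Let $K\ge1$, $R:=K^2-1$, and let $q\ge0$ be a bounded function that vanishes on $[0,R)$. Define
\begin{equation}\label{part}
\Phi(r):=K+\int_0^rq,\quad r_0:=R,\quad r_{j+1}:=r_j+\Phi(r_j),\quad \Delta_j:=[r_j,r_{j+1}),\quad \mu_j:=\int_{\Delta_j}q .
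\end{equation}

\begin{lemma}\label{sum}
If $K=1$ and $q=v$, then $\frac12\sum\mu_j^2\le\cE(v)\le2\sum\mu_j^2$. If $\cE(v)=\infty$, then $\sum\mu_j^2=\infty$ for every $K\ge1$ and every $q=\eta v\chi_{[R,\infty)}$ with $\eta>0$.
\end{lemma}
\begin{proof}
For $r\in\Delta_j$, we have $r_{j+1}\le r+\Phi(r)\le r_{j+2}$. In the first case, this gives $\frac12\sum\mu_j^2\le\cE(v)\le\sum\mu_j(\mu_j+\mu_{j+1})$.

For the second claim, mark the objects built from $K=1$, $q=v$ with a tilde. There is $\epsilon>0$ such that $\Phi\ge\epsilon\widetilde\Phi$. If $\Delta_j\subset\widetilde\Delta_i$, then $|\Delta_j|\ge\epsilon|\widetilde\Delta_i|$, so $\widetilde\Delta_i$ meets at most $2+\epsilon^{-1}$ intervals $\Delta_j$. Thus, for $\widetilde r_i\ge R$,
\[
\eta^2\widetilde\mu_i^{\,2}\le(2+\epsilon^{-1})\sum_j\Bigl(\int_{\widetilde\Delta_i\cap\Delta_j}q\Bigr)^2 .
\]
Summing over these $i$, we get at most $(2+\epsilon^{-1})\sum\mu_j^2$ on the right and $\infty$ on the left.
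\end{proof}

The next lemma gives a rough estimate for $\Gamma$ at all heights and a precise one above the height $1/(2\Phi)$. Put
\[
\beta(r):=\sum_{i:\ r_i\le r}\mu_i\,e^{-(r-r_i)/\Phi(r)},\qquad r\ge R .
\]

\begin{lemma}\label{est}
Suppose $M\ge1$, $q\le M$, $\sum\mu_j^2\le M^2$, and $\|V\|\le M\chi_{[0,\rho]}+4q$. Let $x\in I$ and $0<y\le2$. Then
\begin{equation}\label{beta}
\int_R^\infty q\beta\,dr\le C\sum_j\mu_j^2+\frac AK,\qquad \int_R^\infty q\Phi^{-2}dr\le\frac1K,
\end{equation}
\begin{equation}\label{rough}
\int_\rho^\infty q(r)\|\Gamma(r,k)\|\,dr\le\frac Ay ,
\end{equation}
and, if $r\in\Delta_j$, $r\ge\rho$, and $y\ge1/(2\Phi(r))$,
\begin{equation}\label{fine}
\mu_j+\|\Gamma(r,k)\|\le C\beta(r)+A\Phi^{-2}(r).
\end{equation}
Here $A$ depends only on $I$, $M$, and $\rho$.
\end{lemma}
\begin{proof}
The second bound in \eqref{beta} follows from $\Phi'=q$. For the first, take $r\in\Delta_j$ and $i\le j$, and write $\Phi=\Phi(r)$. If $\Phi(r_i)\ge\Phi/2$, then $r-r_i\ge(j-i)\Phi/2$. Suppose $\Phi(r_i)<\Phi/2$. Since $\Phi(r_l)\ge\Phi-M(j+1-l)$, every $l$ with $2\le j+1-l\le\Phi/(2M)$ satisfies $i<l<j$ and $|\Delta_l|\ge\Phi/2$. Hence, $(r-r_i)/\Phi\ge\Phi/(4M)-1$ in this case. As $\sum_{i\le j}\mu_i\le\Phi+M$, we obtain
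\[
\beta(r)\le\sum_{i\le j}\mu_ie^{-(j-i)/2}+A\Phi^{-2}(r).
\]
Multiplying by $q$, integrating, and applying Young's inequality for sequences gives \eqref{beta}.

By \eqref{gam}, for $r\ge\rho$,
\begin{equation}\label{gam2}
\|\Gamma(r,k)\|\le Ae^{-2y(r-\rho)}+C\int_0^re^{-2y(r-t)}q(t)\,dt .
\end{equation}
All $\Delta_j$ have length at least one, so the integral in \eqref{rough} is at most
\[
\frac Ay+C\sum_{i\le j}\mu_i\mu_je^{-2y(j-i-1)}\le \frac Ay .
\]

Finally, let $y\ge1/(2\Phi(r))$. If $t\in\Delta_i$ and $t\le r$, then $t-r_i\le\Phi(r)$. Therefore, both $\mu_j$ and the integral in \eqref{gam2} are at most $e\beta(r)$. Next,
\[
\Phi^2(r_{l+1})-\Phi^2(r_l)=\mu_l(2\Phi(r_l)+\mu_l)\le3M^2(r_{l+1}-r_l),\qquad \Phi^2(r_0)=r_0+1 .
\]
It follows that $\Phi^2(r)\le A(r+1)$. So the first term in \eqref{gam2} is at most $Ae^{-\Phi(r)/A}\le A\Phi^{-2}(r)$.
\end{proof}

We also record an elementary fact. If $B(r)$ is self-adjoint and $f'=-\frac i{2k}Bf$, then $(\|f\|^2)'=-y|k|^{-2}\langle Bf,f\rangle$. Thus, the propagator $U$ of this equation satisfies
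\begin{equation}\label{U}
\|U^{\pm1}\|\le\exp\Bigl(\frac y{2|k|^2}\int\|B\|\,dr\Bigr),\qquad y\ge0 .
\end{equation}

{\it Proof of Corollary \ref{cor}, assuming Theorem \ref{main}.} (i) Let $v=\|V\|$. Substituting $2v(r)v(t)\le v^2(r)+v^2(t)$ into \eqref{E}, we get $\cE(v)\le\int v^2\Phi\,dr$. The inequalities of H\"older and Hardy give
\[
\int_1^\infty v^2\Phi\,dr\le\Bigl(\int_1^\infty rv^3dr\Bigr)^{2/3}\Bigl(\int_1^\infty\frac{\Phi^3}{r^2}dr\Bigr)^{1/3},\qquad 
\int_0^\infty\frac{(\Phi-1)^3}{r^2}dr\le27\int_0^\infty rv^3dr .
\]
So $\cE(v)<\infty$.

(ii) Put $\ell(t)=tv(t)/(2+2\|v\|_\infty)\le t/2$. If $t-\ell(t)\le r\le t$, then $v(r)\ge v(t)$ and $\Phi(r)\ge tv(t)/2\ge\ell(t)$. Hence, $\cE(v)\ge\int v^2\ell\,dt=\infty$.

(iii) For $n=1,2,\dots$, lay out consecutively an interval of length $2^{n+n^2}$ on which $v=2^{-n^2}$ and an interval of length $2^n$ on which $v=2^{-n}$. Then $v\in L^p$ for all $p>1$. On the second interval $\Phi\ge2^n$, so it contributes at least $\frac12$ to $\cE(v)$. \qed

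\section{Iteration and the proof of part (A)}

Take $K=1$ and $q=v$ in \eqref{part}. By Lemma \ref{sum}, $\sum\mu_j^2<\infty$, so Lemma \ref{est} applies. Let $\rho=r_{j_0}>0$, where $j_0$ is so large that $\mu_j\le1$ for $j\ge j_0$. Consider $F_1,\dots,F_N$ supported in $[0,\rho]$ whose amplitudes $\psi_1(\rho,k),\dots,\psi_N(\rho,k)$ are linearly independent for some $k>0$. Fix an interval $I'$, a larger interval $I$, and $w\in C_c^\infty(\R^+)$ with $\chi_{I'}\le w\le\chi_I$. In this section, $A$ may depend on all these data and on $V$, but not on $r$, $j$, or $k$.

Define $U$ by $\partial_rU=-\frac i{2k}VU$, $U(\rho,k)={\rm Id}$, and put
\[
\phi_l:=U^{-1}\psi_l,\qquad h(r,k):=\log\|\phi_1\wedge\dots\wedge\phi_N\|,\qquad L(r,y):=\int w(x)h(r,x+iy)\,dx .
\]
By \eqref{ode}, $\partial_r\phi_l=-U^{-1}\Gamma VU\phi_l$. The wedge product is holomorphic in $k$ and not identically zero. So, near $I\times[0,2]$, the function $h(r,\cdot)$ is subharmonic and equals a continuous function plus finitely many terms $\log|k-k_*|$. In particular, $L(r,\cdot)$ is continuous on $[0,2]$. By \eqref{U}, away from the zeros of the wedge product,
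\begin{equation}\label{dh}
|h(r,k)-h(t,k)|\le CN\int_t^rv\|\Gamma(\cdot,k)\|,\qquad \rho\le t\le r,\quad x\in I,\quad 0\le y\le\frac2{\Phi(r)} .
\end{equation}

\begin{lemma}\label{entropy} We have $\inf_{j\ge j_0}L(r_j,0)>-\infty$.
\end{lemma}
\begin{proof}
The integral $\int_I|h(\rho,x+iy)|dx$ is bounded for $y\in[0,2]$. By \eqref{dh} and \eqref{rough},
\[
\int_I|h(r,x+iy)|\,dx\le \frac Ay,\qquad 0<y\le\frac2{\Phi(r)} .
\]
Since $h$ is subharmonic, on this range we have, in the sense of distributions,
\[
\partial_y^2L(r,y)\ge-\int w''(x)h(r,x+iy)\,dx\ge-\frac{A_1}y
\]
with $A_1$ independent of $r$. Hence, $\widetilde L(r,y):=L(r,y)+A_1y\log y$ is convex in $y$ on $[0,2/\Phi(r)]$. Consequently,
\[
B(r,y):=2\widetilde L(r,y)-\widetilde L(r,2y)
\]
is nonincreasing in $y$ on $[0,1/\Phi(r)]$, and $B(r,0)=L(r,0)$.

Let $y_j:=1/\Phi(r_j)$. For $r\in\Delta_j$ and $j\ge j_0$, we have $y_{j+1}\ge1/(2\Phi(r))$. We apply \eqref{dh} and \eqref{fine} at the heights $y_{j+1}$ and $2y_{j+1}$, and then use the monotonicity of $B$:
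\[
B(r_{j+1},y_{j+1})\ge B(r_j,y_{j+1})-A\int_{\Delta_j}v(\beta+\Phi^{-2})\ge B(r_j,y_j)-A\int_{\Delta_j}v(\beta+\Phi^{-2}).
\]
The errors are summable by \eqref{beta}. Thus, $L(r_j,0)\ge B(r_j,y_j)\ge B(r_{j_0},y_{j_0})-A$.
\end{proof}

{\it Proof of Theorem \ref{main}(A).} Let $\nu$ and $\nu_r$ now be the $N\times N$ matrix measures built from the joint spectral measures of $F_1,\dots,F_N$ for $H$ and $H_r$. For real $k$, the operator $U$ is unitary, so the polarized form of \eqref{fact} gives $2h(r,k)=\log\det\nu_r'(k)$. Also, $\max\{h,0\}\le\sum_l\|\psi_l\|^2$, and the integral of this sum over $I$ is bounded uniformly in $r$. Lemma \ref{entropy} therefore gives $\int_{I'}\log\det\nu'_{r_j}dk\ge-A$. By $(*)$ and Lemma \ref{usc},
\[
\int_{I'}\log\det\nu'(k)\,dk>-\infty .
\]
By Lemma \ref{basic}(c), we may take $N=1$ and any compactly supported $F_1\ne0$, enlarging $j_0$ if necessary. This proves \eqref{szego}. By the same lemma, suitable $F_1,\dots,F_N$ exist for every $N$. Their matrix spectral density has rank $N$ a.e.\ on $\R^+$, so the a.c.\ multiplicity is at least $N$ there. \qed

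\section{The construction and the proof of part (B)}

Throughout this section, $\cE(v)=\infty$. We call $V$ {\it admissible} if it is compactly supported, $0\le V\le v$, and, for some $d$, all $V(r)$ are real $d\times d$ matrices bordered by zeros. A {\it test vector} is a compactly supported $F\ne0$ with values in some $\R^d$. Given $I=[k_1,k_2]$ and $F$, put
\[
\cJ(V):=\int_I\sqrt{\nu'(k)}\,dk .
\]
For admissible $V$, this is $\int_I\|\psi(\infty,k)\|dk>0$. The main step is to decrease $\cJ$ by a fixed factor using a perturbation placed arbitrarily far away.

\begin{lemma}\label{step}
For every $I$, there is $\kappa\in(0,1)$ with the following property. Given an admissible $V_0$, a test vector $F$, and $T>0$, there is an admissible $V$ such that $V=V_0$ on $[0,T]$ and $\cJ(V)\le(1-\kappa)\cJ(V_0)$.
\end{lemma}

{\it Proof of Theorem \ref{main}(B), assuming Lemma \ref{step}.} Choose a countable set of test vectors with dense span. List the pairs consisting of one of them and an interval $[1/l,l]$, $l\ge2$, so that each pair occurs infinitely often. Let $\cJ_n$ correspond to the $n$-th pair. Start with $V^{(0)}=0$ and $T_0=1$.

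Applying Lemma \ref{step} finitely many times, we find an admissible $V^{(n)}$ that equals $V^{(n-1)}$ on $[0,T_{n-1}]$ and satisfies $\cJ_n(V^{(n)})<1/n$. By $(*)$ and Lemma \ref{usc}, there is $T_n>T_{n-1}+1$ such that $\cJ_n(V)<2/n$ whenever $\|V\|\le v$ and $V=V^{(n)}$ on $[0,T_n]$. We also require that $V^{(n)}$ vanish on $[T_n-n,T_n]$.

Let $V=\lim V^{(n)}$. Then $\cJ_n(V)<2/n$ for all $n$, so $\sigma_F'=0$ a.e.\ on $\R^+$ for all the chosen $F$. Since $H\ge0$, we get $\sigma_{\rm ac}(H)=\emptyset$. The potential vanishes on arbitrarily long intervals, so $\sigma(H)=[0,\infty)$. \qed

\medskip
The rest of the section proves Lemma \ref{step}. Let $V_0$ and $F$ be supported in $[0,\rho]$ and live in $\C^d$. Denote by $\psi_0(k)$ and $m_0(k)$ the corresponding $\psi(\rho,k)$ and $m(\rho,k)$. The unit vector $\mathbf n(k):=\psi_0(k)/\|\psi_0(k)\|\in\C^d$ is defined on $I$ outside a finite set.

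The construction has two small parameters $\delta,s\in(0,1)$ with $1/\delta\in\mathbb N$, which will depend only on $I$, and a large parameter $K$. We write $o(1)$ for quantities that tend to zero as $K\to\infty$, uniformly in $r$ and in the random signs introduced below. The constants $C,c$ do not depend on $s$. The constants $A$ may depend on anything except $K$, $r$, $k$, $j$, and the signs.

\smallskip
\noindent{\bf The intervals.} In \eqref{part}, take $q=K^{-3}v\chi_{[R,R']}$, where $K\ge2$ and $R=K^2-1>\max\{\rho,T\}$. By Lemma \ref{sum} and continuity in $R'$, we can choose $R'<\infty$ so that
\[
\sum_j\mu_j^2=s .
\]
In particular, $\mu_j\le1$. Put $\tau(r):=\Phi(r)-K$. Call $j$ {\it active} if $\tau(r_j)\ge K$ and $\mu_j>0$. The indices with $\tau(r_j)<K$ satisfy $\mu_j\le2K^{-2}\|v\|_\infty$, and their $\mu_j$ add up to at most $K+1$. Hence,
\begin{equation}\label{active}
\sum_{j\ {\rm active}}\mu_j^2=s-o(1).
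\end{equation}
For each active $j$, split $\Delta_j$ into $1/\delta$ equal parts and choose a part $\Delta_j'$ with $\int_{\Delta_j'}q\ge\delta\mu_j$. Let $t_j$ be its left endpoint. For $r\in\Delta_j'$,
\begin{equation}\label{sub}
\tau(r)\ge K,\qquad 0\le r-t_j\le2\delta\tau(r),\qquad 0\le\tau(r)-\tau(t_j)\le1 .
\end{equation}

\smallskip
\noindent{\bf The prism.} Let
\[
\zeta(u):=\int_{-1}^1e^{-iup}(1-|p|)\,dp=\Bigl(\frac{\sin(u/2)}{u/2}\Bigr)^2 .
\]
Using Riemann sums, we find a real diagonal $d'\times d'$ matrix $P$ with $\|P\|\le1$ and a real unit vector $\mathbf e$ such that
\begin{equation}\label{riem}
|\langle e^{-iuP}\mathbf e,\mathbf e\rangle-\zeta(u)|\le\Phi^{-2}(R')\qquad\text{for }|u|\le\Phi(R')/k_1 .
\end{equation}
Identify $\C^{dd'}$ with $\C^d\otimes\C^{d'}$ by a real orthogonal map that takes $f\in\C^d$ to $f\otimes\mathbf e$, and write $P$ for ${\rm Id}\otimes P$. From now on, all operators act in $\C^{dd'}$. Define
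\[
U(r,k):=\exp\Bigl(-\frac{i\tau(r)}{2k}(2+P)\Bigr),\qquad \psi^\circ(r,k):=U(r,k)\psi_0(k).
\]

\smallskip
\noindent{\bf The reflector.} For active $j$, $r\in\Delta_j'$, and $k\in I$, put
\[
g_j(k):=e^{-ikt_j+i\tau(t_j)/k},\qquad a_r(k):=g_j(k)e^{ikr}U(r,k)\mathbf n(k),\qquad X(r):=\int_Ia_r(k)a_r(k)^{\top}dk .
\]
Let $W(r):=c_0\tau(r)\bigl(X(r)+\overline{X(r)}\bigr)$ on these $\Delta_j'$, and let $W=0$ elsewhere. This matrix is real and symmetric.

\begin{lemma}\label{mirror}
One can choose $\delta,c_0,c_1>0$, depending only on $I$, so that $\|W\|\le1$ and the following holds. If $J$ lies in the interior of $I$ and contains no zeros of $\psi_0$, then, for large $K$ and all active $j$,
\[
\Re\bigl(W(r)a_r(k),a_r(k)\bigr)\ge c_1,\qquad k\in J,\quad r\in\Delta_j' .
\]
\end{lemma}
\begin{proof}
Write $\tau=\tau(r)$, $a=a_r$, $t=r-t_j$, and $\epsilon=\tau(r)-\tau(t_j)$. Then $a(k)=e^{ikt-i\epsilon/k}e^{-i\tau P/(2k)}\mathbf n(k)$. By \eqref{riem},
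\[
\langle a(k),a(k')\rangle=e^{i(k-k')t-i\epsilon(1/k-1/k')}\langle\mathbf n(k),\mathbf n(k')\rangle\Bigl(\zeta\Bigl(\frac{\tau(k'-k)}{2kk'}\Bigr)+O(\tau^{-2})\Bigr).
\]
In the bilinear product, the argument of $\zeta$ is $\frac\tau{2k}+\frac\tau{2k'}$ instead. Thus,
\begin{equation}\label{gram}
|\langle a(k),a(k')\rangle|\le C(1+\tau|k-k'|)^{-2},\qquad |(a(k),a(k'))|\le C\tau^{-2}.
\end{equation}
The Schur test applied to the first kernel gives $\int_I|(a(k),f)|^2dk\le C\tau^{-1}\|f\|^2$ for all $f$. Since $(Xf,g)=\int_I(a,f)(a,g)dk$, we get $\|X\|\le C/\tau$. This fixes $c_0$.

Next,
\[
c_0^{-1}(Wa(k),a(k))=\tau\int_I\langle a(k),a(k')\rangle^2dk'+\tau\int_I(a(k),a(k'))^2dk' .
\]
The last term is $o(1)$. In the first, substitute $k'=k+u/\tau$. By \eqref{sub}, \eqref{gram}, and the uniform continuity of $\mathbf n$ near $J$, it equals
\[
\int_\R e^{-2iut/\tau}\zeta^2\Bigl(\frac u{2k^2}\Bigr)du+o(1)
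\]
uniformly in $k\in J$. By \eqref{sub}, the real part of this integral is at least $\int(1-4\delta|u|)\zeta^2(u/(2k^2))du$. This is bounded below by a positive constant on $I$ if $\delta$ is small.
\end{proof}

\noindent{\bf The potential.} Let $\omega_j$ be independent signs, equal to $\pm1$ with probability $\frac12$. Define $V=V_0$ on $[0,R)$ and
\[
V(r):=q(r)\bigl(2+P+\omega_jW(r)\bigr),\qquad r\in\Delta_j .
\]
Here $0\le V\le4q\le v$, so $V$ is admissible, and Lemma \ref{est} applies with $M=1+\|v\|_\infty$. Note that $q$, $U$, $W$, and $\psi^\circ$ are not random. From now on, $\psi$ and $m$ refer to $V$, and $r\ge R$. We have $\psi(R,k)=\psi_0(k)$ and $m(R,k)=m_0(k)$. Since $V$ and $F$ are real, $\psi(r,-\bar k)=\overline{\psi(r,k)}$, and \eqref{ode} gives
\begin{equation}\label{dm}
\partial_rm=-e^{2ikr}(V\psi,\psi).
\end{equation}

\smallskip
\noindent{\bf Localization.} Fix $J=[x_1,x_2]$ in the interior of $I$ such that $0<\max_J\|\psi_0\|\le2\min_J\|\psi_0\|$. Multiplying $F$ by a positive constant does not change $V$, so while working on $J$ we may assume that
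\[
1\le\|\psi_0\|\le2\quad\text{on }J .
\]
Let $\cT$ be a closed isosceles triangle in the upper half-plane with base $J$, height at most $1$, and base angles at most $\pi/8$. We take it so flat that $\Im m_0\le5k_2$ on $\cT$, and that $\psi_0$ is holomorphic with $\|\psi_0\|\le3$ near $\cT$ and near its reflection in $\R$. Put
\begin{equation}\label{w}
w(k):=\exp\Bigl(-\frac{|J|^2}{(k-x_1)^2}-\frac{|J|^2}{(x_2-k)^2}\Bigr).
\end{equation}
Then $|w|\le1$ on $\cT$, and $\int_Jw^2dk=c|J|$ with an absolute constant $c$. Let $\cC(r)$ be the path from $x_1$ to $x_2$ along the upper boundary of $\cT\cap\{y\le1/\Phi(r)\}$, and let $\cC_0(r)$ be its horizontal part.

With $b:=10k_2$, define
\[
\theta(r,k):=\frac{m-m_0}{m-m_0+ib},\qquad \widetilde\psi:=(1-\theta)\psi .
\]
On $\cT$, we have $\Im m\ge0$, so $|m-m_0+ib|\ge b/2$ and $|1-\theta|\le2$. By \eqref{dm},
\begin{equation}\label{dtheta}
\partial_r\theta=ib^{-1}e^{2ikr}(V\widetilde\psi,\widetilde\psi).
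\end{equation}
We collect four more facts.

\smallskip
$\bullet$ {\bf Rough bound.} By \eqref{ode}, \eqref{rough}, and \eqref{U}, the norms of $\psi$, $\widetilde\psi$, and $\psi^\circ$ are at most $A\exp(A/y+C\Phi(r)y)$ on $\cT$. So Lemma \ref{hardy} applies to these functions and their differences.

\smallskip
$\bullet$ {\bf Convergence of measures.} By $(*)$, for every $g\in C(J)$,
\begin{equation}\label{weak}
\int_Jg\|\psi(r,k)\|^2dk=\int_Jg\|\psi_0\|^2dk+o(1).
\end{equation}

$\bullet$ {\bf Mean value of $\theta$.} By $(*)$, $\theta(r,k)=o(1)$ for each $k\in\cT$ with $y>0$. Moving the integration to the legs of $\cT$ and using $|\theta|\le3$, we get
\begin{equation}\label{mean}
\int_J\theta(r,k)\,dk=o(1),\qquad\int_Jw^2\theta(r,k)\,dk=o(1).
\end{equation}

$\bullet$ {\bf A pointwise inequality.} We have $\Re\theta-|\theta|^2=b\Im(m-m_0)/|m-m_0+ib|^2$. By \eqref{fact}, this is negative on $J$ only where $\|\psi\|<\|\psi_0\|$, and there $|\Im(m-m_0)|\le4k_2(\|\psi_0\|-\|\psi\|)$. Hence,
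\begin{equation}\label{point}
|\theta|^2\le\Re\theta+2\bigl|\|\psi\|-\|\psi_0\|\bigr|\qquad\text{on }J .
\end{equation}

\smallskip
We first show that the true amplitude stays close to $\psi^\circ$.

\begin{lemma}\label{close} For large $K$ and all $r\ge R$,
\[
\E\int_{\cC_0(r)}|w|^2\|\widetilde\psi(r,k)-\psi^\circ(r,k)\|^2dx\le C\sqrt s\,|J| .
\]
\end{lemma}
\begin{proof}
Let $\phi:=U^{-1}\psi$. On $\Delta_j$,
\[
\partial_r\phi=-U^{-1}\Bigl(\frac i{2k}\omega_jqW+\Gamma V\Bigr)U\phi .
\]
Fix $r\in\Delta_j$ and $k\in\cC(r)$. On $[r_j,r]$, the operators $U^{\pm1}$ and $\Gamma$ are bounded by $C$. By Gronwall's inequality, $\|\phi(r,k)-\phi(r_j,k)\|\le C\mu_j\|\psi(r,k)\|$. Since $\phi(r_j,k)$ does not depend on $\omega_j$, it drops out when we average the term with $W$. Therefore,
\begin{equation}\label{drift}
\|\E\,\partial_r\phi(r,k)\|\le Cq(r)\,\E\bigl[(\mu_j+\|\Gamma(r,k)\|)\|\psi(r,k)\|\bigr].
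\end{equation}
Consider
\[
\Lambda(r):=\E\int_Jw^2(k)\langle\phi(r,k),\psi_0(\bar k)\rangle\,dk .
\]
The integrand is holomorphic in $k$, so in the formula for $\Lambda'(r)$ we can replace $J$ by $\cC(r)$. By Lemma \ref{hardy} and \eqref{weak}, $\int_{\cC_0(r)}\|w\psi\|^2dx\le C|J|$ for large $K$, and $\|w\psi\|\le A\Phi^{-2}$ on the rest of $\cC(r)$. Thus, \eqref{drift} and \eqref{fine} give
\[
|\Lambda'|\le q\,(C|J|\beta+A\Phi^{-2}).
\]
By \eqref{beta}, $|\Lambda(r)-\Lambda(R)|\le Cs|J|+o(1)$, where $\Lambda(R)=\int_Jw^2\|\psi_0\|^2dk$. For real $k$, the operator $U$ is unitary. Expanding the square and using \eqref{weak}, we obtain
\[
\E\int_Jw^2\|\psi-\psi^\circ\|^2dk=\E\int_Jw^2\|\phi-\psi_0\|^2dk\le Cs|J|+o(1).
\]
On $J$, we have $\bigl|\|\psi\|-\|\psi_0\|\bigr|\le\|\psi-\psi^\circ\|$. So \eqref{point}, \eqref{mean}, and the Cauchy--Schwarz inequality give $\E\int_Jw^2|\theta|^2dk\le C\sqrt s|J|+o(1)$. Since $\widetilde\psi-\psi^\circ=(1-\theta)(\psi-\psi^\circ)-\theta\psi^\circ$, it follows that
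\[
\E\int_Jw^2\|\widetilde\psi-\psi^\circ\|^2dk\le C\sqrt s|J|+o(1).
\]
Lemma \ref{hardy} transfers this estimate to $\cC_0(r)$.
\end{proof}

Next, we show that the reflection is not negligible.

\begin{lemma}\label{lower} If $s$ is small enough, depending only on $I$, then, for large $K$,
\[
\E\int_J|\theta(\infty,k)|^2dk\ge cs|J| .
\]
\end{lemma}
\begin{proof}
Below, $j$ runs over the active indices. Put
\[
z_j:=\int_Jw^2g_j^2\,\E[\omega_j\theta(\infty,k)]\,dk .
\]
We have $|w^2g_j^2|\le1$ on $J$. The Cauchy--Schwarz inequality and Bessel's inequality for the system $\{\omega_j\}$ give
\begin{equation}\label{bessel}
\Bigl|\sum_j\mu_jz_j\Bigr|^2\le s\sum_j|z_j|^2\le s|J|\,\E\int_J|\theta(\infty,k)|^2dk .
\end{equation}
Since $\theta(r_j,k)$ does not depend on $\omega_j$, equation \eqref{dtheta} yields
\[
-ibz_j=\int_{r_j}^\infty\int_Jw^2g_j^2e^{2ikr}\,\E\bigl[\omega_j(V\widetilde\psi,\widetilde\psi)\bigr]dk\,dr=Y_j+Z_j ,
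\]
where $Y_j$ is the same integral with $\psi^\circ$ in place of $\widetilde\psi$. We have $\E[\omega_jV]=qW\chi_{\Delta_j'}$. By Lemma \ref{mirror},
\begin{equation}\label{Y}
\Re Y_j=\int_{\Delta_j'}q(r)\int_Jw^2\|\psi_0\|^2\Re(Wa_r,a_r)\,dk\,dr\ge c\mu_j|J| .
\end{equation}

In $Z_j$, we move the inner integration to $\cC(r)$. Both $t_j-r_j$ and $\tau(t_j)$ are at most $\Phi(r_j)\le\Phi(r)$, so on this path
\[
|g_j^2(k)e^{2ikr}|=\exp\bigl(-2y(r-t_j)+2y\tau(t_j)|k|^{-2}\bigr)\le Ce^{-2y(r-r_j)} .
\]
Also, $\|\psi^\circ\|\le C$ there. By Lemma \ref{close} and the Cauchy--Schwarz inequality,
\[
\E\int_{\cC_0(r)}|w|^2\bigl|(V\widetilde\psi,\widetilde\psi)-(V\psi^\circ,\psi^\circ)\bigr|dx\le Cs^{1/4}|J|\,q(r).
\]
On the rest of $\cC(r)$, the integrand is at most $Aq\Phi^{-4}$ by Lemma \ref{hardy}. Hence,
\[
|Z_j|\le\int_{r_j}^\infty q(r)\Bigl(Cs^{1/4}|J|e^{-(r-r_j)/\Phi(r)}+A\Phi^{-4}(r)\Bigr)dr .
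\]
Multiply by $\mu_j$ and sum. Since $\sum_{r_j\le r}\mu_j\le\Phi(r)$, the bounds \eqref{beta} give
\[
\sum_j\mu_j|Z_j|\le Cs^{1/4}|J|\int_R^\infty q\beta\,dr+A\int_R^\infty q\Phi^{-3}dr\le Cs^{5/4}|J|+o(1).
\]
Together with \eqref{Y} and \eqref{active}, this shows that $b\,|\sum_j\mu_jz_j|\ge(cs-Cs^{5/4})|J|-o(1)$. We fix $s$ so that $Cs^{1/4}\le c/2$ and apply \eqref{bessel}.
\end{proof}

{\it Proof of Lemma \ref{step}.} Write $\psi=\psi(\infty,k)$. By Lemma \ref{lower}, \eqref{point}, and \eqref{mean}, we have $\E\int_J\bigl|\|\psi\|-\|\psi_0\|\bigr|dk\ge cs|J|$ for large $K$. Hence,
\[
\E\int_J\frac{(\|\psi\|-\|\psi_0\|)^2}{2\|\psi_0\|}dk\ge cs^2|J|\ge2\kappa\int_J\|\psi_0\|dk ,
\]
where $\kappa\in(0,\frac12)$ depends only on $I$. Integrate the identity
\[
\|\psi\|=\frac{\|\psi_0\|}2+\frac{\|\psi\|^2}{2\|\psi_0\|}-\frac{(\|\psi\|-\|\psi_0\|)^2}{2\|\psi_0\|}
\]
over $J$ and apply \eqref{weak} to the middle term. We obtain
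\begin{equation}\label{loc}
\limsup_{K\to\infty}\,\E\int_J\|\psi\|dk\le(1-2\kappa)\int_J\|\psi_0\|dk .
\end{equation}
This inequality is homogeneous in $F$, so we can drop the normalization made on $J$. The potential $V$ does not depend on $J$.

Up to a set $\Omega$ of arbitrarily small measure, $I$ is a finite union of non-overlapping intervals $J$ for which \eqref{loc} holds. Moreover, $\int_\Omega\|\psi\|dk\le C|\Omega|^{1/2}\|F\|$. Thus, $\limsup_{K\to\infty}\E\,\cJ(V)\le(1-2\kappa)\cJ(V_0)$. Since $\cJ(V_0)>0$, some $K$ and some choice of signs give the required $V$. \qed

\section{Appendix 1: subharmonic and concave functions}

Let $\cT$ be a closed isosceles triangle in the upper half-plane with base $J=[x_1,x_2]$ and base angles at most $\pi/8$, and let $w$ be given by \eqref{w}. For a large number $\Phi$, let $\cC$ be the upper boundary of $\cT\cap\{y\le1/\Phi\}$ and let $\cC_0$ be its horizontal part.

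\begin{lemma}\label{hardy}
Suppose that a vector function $f$ is holomorphic near $\cT$ and $\|f(k)\|\le A_0\exp(A_0/y+C_0\Phi y)$ for $k\in\cT$, $y>0$. Then
\[
\|wf\|\le A\Phi^{-2}\ \text{ on }\cC\setminus\cC_0,\qquad 
\int_{\cC_0}\|wf\|^2dx\le e^{2C_0}\int_J\|wf\|^2dx+o(1),\quad\Phi\to\infty .
\]
The constant $A$ and the term $o(1)$ depend only on $\cT$, $A_0$, and $C_0$.
\end{lemma}
\begin{proof}
On $\cT$, we have $\Re(k-x_l)^{-2}\ge|k-x_l|^{-2}/\sqrt2$ for $l=1,2$. So $w$ is continuous on $\cT$ and $|w|\le\exp(-1/(Ay^2))$ on the legs. Hence, $g:=e^{iC_0\Phi k}wf$ satisfies $\|g\|\le Ay^2$ on the legs, which gives the first claim.

The function $\|g\|^2$ is subharmonic. By the maximum principle, it is at most the half-plane Poisson integral of $\|wf\|^2\chi_J$ plus $A\varpi$, where $\varpi$ is the harmonic measure of the legs in $\cT$. Integrate this inequality over $\cC_0$, where $\|g\|=e^{-C_0}\|wf\|$. The Poisson integral contributes at most $\int_J\|wf\|^2dx$, and $\int_{\cC_0}\varpi\,dx\to0$ by bounded convergence.
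\end{proof}

The following version of the semicontinuity of the entropy (cf.\ \cite[Section 5]{ks}) is included for completeness.

\begin{lemma}\label{usc}
Let $\nu_n,\nu$ be nonnegative $N\times N$ matrix measures on $\R^+$ such that $\nu_n\to\nu$ vaguely. Let $\Theta=\log\det$, or let $N=1$ and $\Theta(t)=\sqrt t$. Then $\limsup_n\int_I\Theta(\nu_n')dk\le\int_I\Theta(\nu')dk$.
\end{lemma}
\begin{proof}
The function $\Theta$ is concave, increasing, and upper semicontinuous. Split $I$ into $2^l$ equal closed intervals $J$. By Jensen's inequality, $\int_I\Theta(\nu'_n)dk\le\sum_J|J|\Theta(\nu_n(J)/|J|)$. For each $\epsilon>0$ and large $n$, we have $\nu_n(J)\le\nu(J)+\epsilon$. So the upper limit is at most $\int_I\Theta(f_l)dk$, where $f_l=\nu(J)/|J|$ on $J$. As $l\to\infty$, $f_l\to\nu'$ a.e., and $\int_I\tr f_l\,dk\le2\tr\nu(I)$. Therefore, the positive parts of $\Theta(f_l)$ are bounded in $L^2(I)$ and hence uniformly integrable. Fatou's lemma finishes the proof.
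\end{proof}

\section{Appendix 2: equations for the Green's function}

{\it Proof of Lemma \ref{basic}.} We use the classical Riccati equation for the diagonal of the Green's function. Let $S(r,k)$ be the operator solution of $-S''+VS=k^2S$ with $S(0)=0$, $S'(0)={\rm Id}$. It is entire in $k$. Put $D:=S'-ikS$. For $k\in Q$ and $f\in\ell^2$,
\[
\Im\langle Df,Sf\rangle=-x\Bigl(\|Sf\|^2+2y\int_0^r\|Sf\|^2dt\Bigr),\qquad\text{so}\qquad\|Sf\|\le\frac{\|Df\|}{|x|} .
\]
Thus, $\|Df\|$ controls the Cauchy data of $Sf$ at $r$. Solving the equation backwards, we see that $D$ is bounded below, locally uniformly in $r$. Since $D$ is norm continuous in $r$ and $D(0)={\rm Id}$, it is invertible for all $r$. It is then also invertible for $k$ near $Q$.

The operator $G:=SD^{-1}$ satisfies $\|G\|\le1/|x|$ on $Q$. From $D'=VS-ikD$, we get $G'={\rm Id}+2ikG-GVG$. Hence, $\Gamma:=G-\frac i{2k}$ solves
\[
\Gamma'=2ik\Gamma-GVG,\qquad\Gamma(0)=-\frac i{2k},
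\]
and \eqref{gam} follows.

Let $u_0$ solve $-u''+Vu=k^2u+F$ with zero Cauchy data at the origin. The solution on $[0,r]$ with $u(0)=0$ and $u'(r)=iku(r)$ is
\[
u=u_0+S\,p(r),\qquad p(r):=-D^{-1}(r)\bigl(u_0'(r)-iku_0(r)\bigr).
\]
For $y>0$, its continuation by $e^{ik(t-r)}u(r)$ to $t>r$ is $(H_r-k^2)^{-1}F$. This gives the holomorphic extension of $\psi$ and $m$, and hence the absolute continuity of $\sigma_{r,F}$ on $\R^+$. For $k>0$, integration by parts gives $\Im\int_0^r\langle u,F\rangle dt=k\|u(r)\|^2$, which is \eqref{fact}.

Put $\widetilde S(r,k):=S(r,-\bar k)^*$ and $\widetilde D:=\widetilde S'-ik\widetilde S=D(r,-\bar k)^*$. Differentiation shows that $\widetilde S'S=\widetilde SS'$ and $(\widetilde S'u-\widetilde Su')'=\widetilde SF$. Therefore,
\[
G=\widetilde D^{-1}\widetilde S,\qquad\psi(r,k)=e^{-ikr}\widetilde D^{-1}(r,k)\widehat F(k),\qquad\widehat F(k):=\int_0^\rho\widetilde S(t,k)F(t)\,dt .
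\]
Since $\widetilde D'=\widetilde SV-ik\widetilde D$, we get $\partial_r\psi=-GV\psi$. Next, differentiating the definition of $p$ gives $p'=-D^{-1}Ve^{ikr}\psi$ for $r>\rho$. Also, $m=\int_0^\rho\langle u_0,F\rangle dt+\langle p(r),\widehat F(-\bar k)\rangle$. As $(D^{-1})^*\widehat F(-\bar k)=e^{-i\bar kr}\psi(r,-\bar k)$, the second equation in \eqref{ode} follows.

The map $F\mapsto\widehat F(k)$ has dense range because its adjoint $f\mapsto S(\cdot,-\bar k)f$ is injective. Finally, suppose that $\psi(r,\cdot)=0$ on $\R^+$. Then the entire function $\widehat F$ vanishes, so $(H_r-z)^{-1}F=0$ on $[r,\infty)$ for all nonreal $z$. By \eqref{fact} and the semiboundedness of $H_r$, the measure $\sigma_{r,F}$ has compact support. Hence, $\|H_r^nF\|$ grows at most exponentially in $n$. Expanding the resolvent at infinity, we see that every $H_r^nF$ vanishes on $[r,\infty)$. Thus, $F=\mathcal V^nH_r^nF$ on $[0,r]$, where $\mathcal Vg$ is the solution of $-u''+Vu=g$ with zero Cauchy data at $r$. The Volterra operator $\mathcal V$ has spectral radius zero, so $F=0$. \qed

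\end{document}
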